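\documentclass[final]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\fin}{\hfill$\square$}

\begin{document}

\title{Fluid limit theorems on exponentially long time windows for oscillating stochastic hybrid systems, with application to neuron models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic hybrid systems with $N$ agents whose fluid limit is attracted by a stable limit cycle. Pakdaman, Thieullen and Wainrib bounded the probability of a squared error $\Delta$ on $[0,T]$ with an exponent of order $N\Delta e^{-BT^2}/T$. We show that the true exponent has order $N\Delta/T$ and we compute its constant. For analytic coefficients we remove $T$ from the exponent: when the cycle is run with a suitable Brownian clock, the error probability is at most $CTe^{-cN\Delta}$ for all $N$, all $T\geq1$ and all $\Delta\leq1$. It follows that the Langevin approximation is valid up to times $o(N^3)$, and that the phase satisfies a functional central limit theorem on every time scale up to $e^{cN}$. The latter proves, for analytic coefficients, a conjecture of Giacomin, Poquet and Shapira. For periodically spiking neurons with channel noise, exponentially many spikes are approximated simultaneously by an inverse Gaussian renewal process.
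\end{abstract}

\begin{center}\small
2020 Mathematics Subject Classification: Primary 60F17; 60F10; 60J76. Secondary 92C20; 34C15.
\end{center}

\section{Introduction}

\noindent A stochastic hybrid system consists of a differential equation and a jump process which drive each other. We are interested in systems with many small jumps, and in how long their fluid limit remains a good description.

\noindent As an example, take $N$ gates which open at rate $\alpha(V_N)$ and close at rate $\beta(V_N)$. If $u_N$ is the fraction of open gates, let $\dot V_N=f(V_N,u_N)$. As $N\to\infty$, the pair $X_N=(V_N,u_N)$ approaches the solution $x=(v,g)$ of
$$\dot v=f(v,g),\qquad \dot g=(1-g)\alpha(v)-g\beta(v).$$
Put
$$E_N(T)=\sup_{t\leq T}|X_N(t)-x(t)|^2,\qquad P_N(T,\Delta)=\PP[E_N(T)>\Delta].$$
For a general class of such models, with $C^1$ coefficients and bounded trajectories, the main theorem of Pakdaman, Thieullen and Wainrib \cite[Theorem 2.1]{PTW} states that for small $\Delta$
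\begin{equation}\label{old}
\limsup_{N\to\infty}\frac1N\log P_N(T,\Delta)\leq-\frac{\Delta e^{-BT^2}}{CT}.
\end{equation}
They ask how many ion channels a neuron needs in order to be reliable for a time $T$. The answer suggested by (\ref{old}) grows like $e^{BT^2}$.

\noindent A good answer has to use the dynamics of $x$, since fluctuations near an unstable equilibrium can grow exponentially. We treat the regime of repetitive firing, in which $x$ is attracted by a stable periodic solution $\gamma$. We prove that the exact exponent is $-a_\Delta^2/(2\sigma^2T)$ for large $T$, where $\sigma$ and $a_\Delta\asymp\sqrt\Delta$ are explicit. The required number of channels is therefore linear in $T$.

\noindent Our main result goes past this barrier. Suppose that the coefficients are analytic near the cycle and, for simplicity, that $x=\gamma$. We construct numbers $\omega_N,\sigma_N$ and a Brownian motion $W$ such that, for all $N$, all $T\geq1$ and all $\Delta\leq1$,
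\begin{equation}\label{new}
\PP\Big[\sup_{t\leq T}\Big|X_N(t)-\gamma\Big(\omega_Nt+\frac{\sigma_N}{\sqrt N}W_t\Big)\Big|^2>\Delta\Big]\leq CTe^{-cN\Delta}.
\end{equation}
Two numbers thus describe the effect of the noise for an exponentially long time. From (\ref{new}) we deduce a two-sided estimate of $P_N(T,\Delta)$, uniform in its three parameters, and the time scale on which the Langevin approximation holds.

\noindent The theory on a fixed window goes back to Kurtz \cite{K71,K78}. The Gronwall bounds of Darling and Norris \cite{DN} for jump processes have $e^{-BT}$ in place of $e^{-BT^2}$, and moderate deviations on a fixed window are proved in \cite{Xue}. Near a stable \emph{equilibrium}, Prodhomme \cite{Pro} couples a density-dependent chain with its Gaussian approximation on exponentially long windows. His argument uses contraction in every direction, which fails along a cycle. Near a cycle, Bressloff and MacLaurin \cite{BM} prove a bound of the form $Te^{-cN\Delta}$ for the distance to the \emph{orbit}. This does not give the law of the position along the orbit. The recent paper \cite{BMST} bounds the phase shift accumulated in each period.

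\noindent The work closest to ours is that of Giacomin, Poquet and Shapira \cite{GPS}, on diffusions with noise of variance $1/N$ (see \cite{AM} for infinite-dimensional extensions). They show that the phase shift converges in law to a Brownian motion with drift on times of order $N$. On longer times they identify the leading drift. They conjecture \cite[Section 2.4]{GPS} that the diffusive behavior persists on all longer polynomial time scales, once a suitable $N$-dependent drift is subtracted. Our framework includes diffusions. For analytic coefficients and a nonzero phase diffusion constant, it gives this conjecture up to times $e^{cN}$.

\noindent In neuron modeling, Pu and Thomas \cite{PT} have expressed the small-noise variance of interspike intervals in Langevin models through the phase response curve. We obtain the joint law of exponentially many spike times, for the Markov channel model itself.

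\noindent The proof of (\ref{new}) needs no ellipticity or mixing assumption. We first construct exponential martingales for the phase, up to an error $e^{-cN}$. The equation we solve is a finite-$N$ form of the Hamilton--Jacobi equation used by Gaspard \cite{Gas} for chemical clocks, and we truncate at an order proportional to $N$, as in exponentially accurate averaging \cite{Nei}. We then use these martingales to intertwine the process approximately with a random walk, and we couple the two by adapting a construction of Diaconis and Fill \cite{DF}. Finally we apply the dyadic scheme of Koml\'os, Major and Tusn\'ady \cite{KMT} to the walk. Strong approximation is known for additive functionals of a fixed geometrically ergodic chain \cite{MR}; the difficulty here is the dependence on $N$.

\noindent Section 2 presents the model and the results, and section 3 the application to neurons. Section 4 proves the law of large numbers (\textbf{Theorem 2.1}). Section 5 and Appendix A prove the convergence speed (\textbf{Theorem 2.2}), the Langevin approximation (\textbf{Theorem 2.3}) and the central limit theorem (\textbf{Theorem 2.4}).

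\section{Model and main results}

\subsection{Model}

\paragraph{Stochastic hybrid model $\mathbf{(S_N)}$}
In the model of \cite{PTW}, $X_N=(V_N,\mathbf e_N)$, where $V_N\in\R^p$ solves $\dot V_N=f(X_N)$. There are $q$ populations of $N$ agents, and $e^{(j)}_k$ is the fraction of population $j$ in state $k$. Each such agent moves to state $l$ at rate $\alpha^{(j)}_{k,l}(X_N)$. This transition changes $X_N$ by $\ell/N$, where $\ell$ is a difference of two basis vectors. Its total rate is $N\beta_\ell(X_N)$, with $\beta_\ell=e^{(j)}_k\alpha^{(j)}_{k,l}$. We discard transitions whose rate vanishes identically, and we identify the affine space $\{\sum_ke^{(j)}_k=1,\ j\leq q\}$ isometrically with $\R^n$.

\noindent To cover diffusions as well, we allow any Markov process with generator
\begin{equation}\label{gen}
L_Nu=F\cdot\nabla u+\sum_\ell\beta_\ell\,(\nabla^N_\ell u-\nabla_\ell u)+\frac1{2N}A:\nabla^2u,
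\end{equation}
where the sum is finite, $\nabla_\ell=\ell\cdot\nabla$ and $\nabla_\ell^Nu=N[u(\cdot+\ell/N)-u]$. The functions $F$ and $\beta_\ell$ are $C^1$, the $\beta_\ell$ are nonnegative on the state space of $X_N$, and $A=\Sigma\Sigma^\top$ with $\Sigma$ locally Lipschitz. The model $(S_N)$ is the case $A=0$, $F=(f,0)+\sum\beta_\ell\ell$. We set
$$G=A+\sum_\ell\beta_\ell\,\ell\ell^\top .$$
Starting points are always taken in the state space. The coefficients need only be defined near the closure of the deterministic trajectory, and the process may be killed when it leaves that region. An undefined error counts as infinite.

\paragraph{Deterministic model $\mathbf{(D)}$}
This is the equation $\dot x=F(x)$. We assume:
\begin{quote}
(A1) $(D)$ has a nonconstant periodic solution $\gamma$, of least period $T_*$, with $n-1$ Floquet multipliers of modulus less than $1$. The point $x(0)$ is in its basin of attraction, and $X_N(0)=x(0)+O(N^{-1/2})$ is deterministic.
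\end{quote}
We choose the origin of $\gamma$ so that $x(t)-\gamma(t)\to0$. Every point $\xi$ of the basin has an asymptotic phase $\Theta(\xi)\in\R/T_*\mathbf Z$: the solution issued from $\xi$ is asymptotic to $\gamma(t+\Theta(\xi))$. The map $\Theta$ is $C^k$ when $F$ is $C^k$, $k\geq1$, and $F\cdot\nabla\Theta=1$ (see \cite{HPS} and \cite[Theorem 2.1]{GPS}). The \emph{unwrapped phase} $\theta_N(t)$ is the real lift of $\Theta(X_N(t))$ whose initial value and jumps lie in $[-T_*/2,T_*/2)$.

\noindent Write $\langle h\rangle$ for the time average of $h$ along $\gamma$. Our other assumptions are:
\begin{quote}
(A2) $\sigma^2:=\langle\nabla\Theta^\top G\,\nabla\Theta\rangle>0$.

(A3) $F$, $A$ and the $\beta_\ell$ are real analytic near the cycle.
\end{quote}
Under (A3) we put $b=\frac12\langle G:\nabla^2\Theta\rangle$. For diffusions, $\sigma$ and $b$ are the constants of \cite{GPS}.

\subsection{Law of large numbers and exact convergence speed}

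\begin{thm}\label{main}
Assume (A1)--(A3). There exist $C,c>0$, numbers
$$\omega_N=1+\frac bN+O(N^{-2}),\qquad\sigma_N=\sigma+O(N^{-1}),$$
and for each $N$ a coupling of $X_N$ with a standard Brownian motion $W$, with the following property. Let
$$\psi_N(t)=\omega_Nt+\frac{\sigma_N}{\sqrt N}W_t,\qquad x_N(t)=\gamma(\psi_N(t))+x(t)-\gamma(t).$$
Then, for all $T\geq1$ and $0<\Delta\leq1$,
\begin{equation}\label{mainbound}
\PP\Big[\sup_{t\leq T}\big(|X_N(t)-x_N(t)|^2+|\theta_N(t)-\psi_N(t)|^2\big)>\Delta\Big]\leq CTe^{-cN\Delta}.
\end{equation}
\end{thm}

\noindent The term $x-\gamma$ is a deterministic transient which decays exponentially. The coupling depends on neither $T$ nor $\Delta$. We do not claim that $W$ is adapted to $X_N$.

\noindent We now return to $P_N(T,\Delta)$. The largest error that a phase shift $a$ can cause is
$$\rho(a)=\max\{|\gamma(s)-\gamma(s')|:\ |s-s'|\leq a\}.$$
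For small $a>0$, the derivative in $a$ of $|\gamma(s+a)-\gamma(s)|$ is at least $\frac12\min|\dot\gamma|$. Hence $\rho$ is increasing and bi-Lipschitz on some interval $[0,2a_0]$. For $0<\Delta\leq\Delta_0:=\rho(a_0)^2$ we put $a_\Delta=\rho^{-1}(\sqrt\Delta)$, so that $a_\Delta\sim\sqrt\Delta/\max|\dot\gamma|$ as $\Delta\to0$. Let
$$Q(a,s)=\PP\Big[\sup_{u\leq s}|bu+\sigma W_u|>a\Big].$$

\begin{thm}\label{speed}
Assume (A1), (A2) and $0<\Delta\leq\Delta_0$.

\noindent(i) For the model $(S_N)$ with $C^1$ coefficients,
$$\lim_{T\to\infty}\limsup_{N\to\infty}\frac TN\log P_N(T,\Delta)=\lim_{T\to\infty}\liminf_{N\to\infty}\frac TN\log P_N(T,\Delta)=-\frac{a_\Delta^2}{2\sigma^2}.$$

\noindent(ii) Under (A3), there exist $C$ and $T_0$, independent of $N$ and $\Delta$, such that whenever $T\geq T_0$ and $R:=a_\Delta\sqrt N/(\sigma\sqrt T)\geq1$,
\begin{equation}\label{ratio}
\Big|\log\frac{P_N(T,\Delta)}{Q(a_\Delta,T/N)}\Big|\leq C\,\frac{R\,(R+\sqrt{\log T})}{\sqrt T}.
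\end{equation}
In particular, if $\Delta$ is fixed and $N^{2/3}\ll T\ll N$, then
\begin{equation}\label{equiv}
P_N(T,\Delta)\sim\frac{4\sigma}{a_\Delta}\cosh\Big(\frac{a_\Delta b}{\sigma^2}\Big)\sqrt{\frac T{2\pi N}}\;\exp\Big(-\frac{Na_\Delta^2}{2\sigma^2T}\Big).
\end{equation}
\end{thm}

\paragraph{Interpretation of the convergence speed}
For a long window $T$ and a small failure probability $\epsilon$, the population size that is necessary and sufficient for precision $\Delta$ is, to leading order, $N=2\sigma^2T\log(1/\epsilon)/a_\Delta^2$. If the Brownian clock is allowed, then $N\geq C\Delta^{-1}\log(T/\epsilon)$ is sufficient.

\paragraph{Remark}
The bound (\ref{old}) holds for any bounded trajectory, whereas all our results require (A1). Theorem \ref{speed}(i) uses the same smoothness as \cite{PTW}. We do not know whether Theorem \ref{main} holds without analyticity.

\subsection{Langevin approximation}

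Let $X_N$ solve $(S_N)$, and suppose that the $\beta_\ell$ are positive on the closure of the trajectory of $x$. The Langevin approximation $\tilde X_N$ is the diffusion with generator $F\cdot\nabla+\frac1{2N}G:\nabla^2$ and the same initial point. Put
$$b_3=\frac16\Big\langle\sum_\ell\beta_\ell\,\nabla_\ell^3\Theta\Big\rangle.$$

\begin{thm}\label{lang}
Assume (A1)--(A3).

\noindent(i) If $T_N=o(N^3)$, there are couplings under which $\sup_{t\leq T_N}|X_N-\tilde X_N|\to0$ in probability.

\noindent(ii) If $b_3\neq0$, there is $\delta_1>0$ such that $\PP[\sup_{t\leq T_N}|X_N-\tilde X_N|>\delta_1]\to1$ under any couplings, whenever $T_N/N^3\to\infty$.
\end{thm}

\subsection{Functional central limit theorem and exit problem}

\begin{thm}\label{clt}
Assume (A1)--(A3), and let $c$ be as in Theorem \ref{main}.

\noindent(i) If $T_N\to\infty$ and $T_N\leq e^{cN/2}$, then
$$\Big(\sqrt{N/T_N}\,\big(\theta_N(sT_N)-\omega_NsT_N\big)\Big)_{0\leq s\leq1}$$
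converges in law to $(\sigma W_s)_{0\leq s\leq1}$.

\noindent(ii) Let $0<\Delta\leq\Delta_0$ and $\tau_N=\inf\{t:|X_N(t)-x(t)|^2>\Delta\}$. Then $\tau_N/N$ converges in law to the exit time of $bu+\sigma W_u$ from $(-a_\Delta,a_\Delta)$.
\end{thm}

\noindent In (\ref{gen}), $N$ need not be an integer. When there are no jumps, part (i) is the statement conjectured in \cite{GPS}. In that case its restriction to $T_N\asymp N$, and part (ii), already follow from \cite{GPS}.

\section{Application to neuron models}

\subsection{Conductance-based models}

Consider the stochastic Hodgkin--Huxley model \cite{HH}, in its multistate or two-state gating form, or the stochastic Morris--Lecar model \cite{ML}, as written in \cite[Section 3]{PTW}. Their coefficients are analytic, so (A3) holds. They also have the following properties: $p=1$; the leak conductance makes $\partial_vf<0$; and each kinetic scheme is irreducible, with positive rates.

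\begin{prop}
For a model $(S_N)$ with these three properties, (A1) implies (A2), and the $\beta_\ell$ are positive on the cycle.
\end{prop}

\paragraph{Proof}
Along the cycle, each $e^{(j)}$ solves the forward equation of an irreducible chain, so its coordinates are positive. Hence $\beta_\ell>0$ there. If $\sigma=0$, then $\nabla_\ell\Theta=0$ on the cycle for every $\ell$, and these vectors span the channel directions. Differentiating $F\cdot\nabla\Theta=1$ in $v$ shows that $\zeta(t)=\partial_v\Theta(\gamma(t))$ solves $\dot\zeta=-(\partial_vf)\zeta$. Since $\zeta$ is periodic and $\partial_vf<0$, we get $\zeta=0$. This contradicts $F\cdot\nabla\Theta=1$.\fin

\medskip
\noindent Thus Theorems \ref{main}, \ref{speed} and \ref{clt} apply whenever these models have a hyperbolic stable spiking cycle. So does Theorem \ref{lang}, if the initial fractions are positive. The existence of such a cycle is a property of the deterministic equations, which we take as given.

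\paragraph{Remark}
For these models the window in (\ref{mainbound}) is optimal, up to the value of $c$. The voltage stays in a compact interval, so the rates are bounded above and below. Construct the jumps by thinning independent Poisson clocks. In a unit of time, the clocks of a channel force it into a prescribed state with probability bounded below, whatever the voltage does. All channels of one type do so with probability at least $e^{-CN}$, and $X_N$ is then at a fixed distance from the cycle. This happens before time $e^{2CN}$ with probability tending to $1$.

\subsection{Effect of channel noise on spike timing}

Let $x=\gamma$. Suppose that the deterministic voltage takes a threshold value $V_{th}$ exactly twice per period, with nonzero slope and not at time $0$. Let $s_0\in(0,T_*)$ be the time of the upward crossing. Let $t_0<t_1<\dots$ be the upward crossing times of $V_N$, and let $\bar t_k$ be the time at which $\psi_N$ first reaches $s_0+kT_*$. For large $N$, the intervals $\bar t_{k+1}-\bar t_k$ are independent and inverse Gaussian, with mean $T_*/\omega_N$ and variance $T_*\sigma_N^2/(N\omega_N^3)$. This is the spike train postulated by Gerstein and Mandelbrot \cite{GM}.

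\begin{cor}
For all $M\geq1$ and $0<\delta\leq1$,
$$\PP\Big[\max_{k\leq M}|t_k-\bar t_k|>\delta\Big]\leq CMe^{-cN\delta^2}.$$
\end{cor}

\paragraph{Proof}
We may assume that $\delta$ is small and $N\delta^2$ is large. Take $T=2(M+2)T_*+2$. Outside an event of probability $CMe^{-cN\delta^2}$, we have on $[0,T]$
$$|X_N-\gamma(\psi_N)|\leq\delta,\qquad|\psi_N(t)-\psi_N(s)-(t-s)|\leq\delta\quad\text{for }|t-s|\leq1.$$
If $V_N(t)=V_{th}$, then $\psi_N(t)$ is within $C\delta$ of a crossing phase. Hence $t$ is within $C'\delta$ of the first hitting time of that phase. On each of these windows, $\dot V_N=f(X_N)$ has the sign of the deterministic slope. If $C'$ is large, $V_N-V_{th}$ has opposite signs at the two ends. So each window contains exactly one crossing, and $|t_k-\bar t_k|\leq C'\delta$. It remains to rescale $\delta$.\fin

\section{Proof of the law of large numbers}

Write $\delta=\sqrt\Delta$. The constants $C,c>0$ may change from line to line, and do not depend on $N$, $T$ or $\delta$. An event is \emph{negligible} if its probability is at most $CTe^{-cN\delta^2}$. By adjusting $C$ and $c$, we may assume that $T$ is an integer, $\delta$ is small and $N\delta^2$ is large. It is enough to bound the errors by $C\delta$ outside a negligible event.

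\subsection{Coordinates and martingale bound}

We use Bernstein's inequality in the following form. If a martingale $M$ has jumps at most $C/N$, and its predictable bracket grows at rate at most $C/N$, then
\begin{equation}\label{bern}
\PP\Big[\sup_{t\leq1}|M_t-M_0|>\delta\Big]\leq Ce^{-cN\delta^2},\qquad\delta\leq1.
\end{equation}
Together with Gronwall's lemma, it gives the usual bound on a fixed window $[0,t_*]$:
\begin{equation}\label{fixed}
\PP[E_N(t_*)>\delta^2]\leq Ce^{-cN\delta^2}.
\end{equation}

\noindent By Floquet's theorem, there are a real matrix $B$ and an analytic $2T_*$-periodic $n\times(n-1)$ matrix $E(s)$ such that $(\dot\gamma,E)$ is invertible and $\dot E=DF(\gamma)E-EB$. The eigenvalues of $B$ have negative real parts. After a change of basis, $y\cdot By\leq-2\kappa|y|^2$ for some $\kappa>0$. In the coordinates $(s,y)\mapsto\gamma(s)+E(s)y$, equation $(D)$ reads
$$\dot s=1+O(|y|^2),\qquad\dot y=By+O(|y|^2).$$
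For complex initial data with $|\mathrm{Im}\,s|$ and $|y|$ small, $y_t$ decays exponentially. Therefore $\theta=\lim_{t\to\infty}(s_t-t)=s+O(|y|^2)$ is holomorphic in $(s,y)$.

\noindent Using $\theta$ in place of $s$, we obtain an analytic local diffeomorphism $\chi(\theta,y)$, defined for small $|y|$ and $2T_*$-periodic in $\theta$. It satisfies $\chi(\theta,0)=\gamma(\theta)$ and $\Theta\circ\chi=\theta$ modulo $T_*$. Equation $(D)$ becomes
\begin{equation}\label{normal}
\dot\theta=1,\qquad\dot y=By+Y(\theta,y),\qquad Y=O(|y|^2).
\end{equation}
For a small $r_0$, let $U_0=\{|y|\leq r_0\}$ and $U=\{|y|<2r_0\}$, with $\theta\in\R$. The jumps are small, so a path of $X_N$ started in $\chi(U)$ lifts to a Markov process $Z_t=(\theta_t,y_t)$, up to and including its exit from $U$. The operators in (\ref{gen}) are transported by $\chi$ and keep their names.

\noindent The next lemma is a variant of the confinement estimates of \cite{BM,GPS}.

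\begin{lem}\label{tube}
Let $r_0$ be small. Let $(\bar\theta_0+t,\bar y_t)$ be a solution of (\ref{normal}) starting in $U_0$, within distance $\delta$ of $Z_0$. Outside a negligible event, for all $s,t\leq T$ with $|t-s|\leq1$,
$$Z_t\in U,\qquad|\theta_t-\theta_s-(t-s)|\leq C\delta,\qquad|y_t-\bar y_t|\leq C\delta.$$
The constants do not depend on the starting points.
\end{lem}

\paragraph{Proof}
For small $r_0$ we have $|\bar y_t|\leq r_0e^{-\kappa t}$ and, on $U$,
$$|Y(\theta,y)-Y(\bar\theta,\bar y)|\leq\kappa|y-\bar y|+C|\bar y|\,|\theta-\bar\theta|.$$
Up to its exit time, $Z$ solves (\ref{normal}) with an added term $d\bar M$. Here $\bar M$ is the sum of a martingale as in (\ref{bern}) and a drift of rate $O(1/N)$. Outside a negligible event, $\bar M$ oscillates by at most $\delta$ on each $[j,j+1]\subset[0,T]$. This gives the bound on $\theta$, and $|\theta_t-\bar\theta_0-t|\leq C\delta(1+t)$.

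Integration by parts on each unit interval shows that $\xi_t=\int_0^te^{(t-s)B}d\bar M^y_s$ is bounded by $C\delta$. The function $w=y-\bar y-\xi$ is absolutely continuous, and
$$\frac d{dt}|w|\leq-2\kappa|w|+\kappa(|w|+C\delta)+C\delta(1+t)e^{-\kappa t}.$$
So $|y-\bar y|\leq C\delta$ up to and including the exit time. For small $\delta$, no exit occurs by time $T$.\fin

\subsection{Exponential martingales for the phase}

For a smooth complex function $\Psi$, let $H_N\Psi=N^{-1}e^{-N\Psi}L_Ne^{N\Psi}$. Then
\begin{equation}\label{mart}
\mathcal M_t=\exp\Big(N\Psi(Z_t)-N\Psi(Z_0)-N\int_0^tH_N\Psi(Z_s)\,ds\Big)
\end{equation}
is a local martingale. Put $\mathcal D=F\cdot\nabla$ and $\mathcal R_N=L_N-\mathcal D$. Then $H_N=\mathcal D+\mathcal E_N$, where
$$\mathcal E_N\Psi=\mathcal R_N\Psi+\sum_\ell\beta_\ell\big(e^{\nabla_\ell^N\Psi}-1-\nabla_\ell^N\Psi\big)+\tfrac12\nabla\Psi^\top A\,\nabla\Psi.$$
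We look for a correction of $\lambda\theta$ on which $H_N$ is almost constant.

\begin{prop}\label{corr}
There are $r_1,\lambda_0>0$ with the following property. For large $N$ and complex $|\lambda|<\lambda_0$, there exist a number $\Lambda_N(\lambda)$ and a smooth function $u_\lambda$, periodic in $\theta$, such that on $\{|y|\leq r_1\}$:

\noindent(a) $\Lambda_N$ and $u_\lambda$ are holomorphic in $\lambda$ and real for real $\lambda$, with $|\Lambda_N|\leq C|\lambda|$ and $|u_\lambda|\leq C(|\lambda|/N+|\lambda|^2)$;

\noindent(b) $\Psi_\lambda=\lambda\theta+u_\lambda$ satisfies $|H_N\Psi_\lambda-\Lambda_N(\lambda)|\leq Ce^{-cN}$;

\noindent(c) $\omega_N:=\Lambda_N'(0)=1+b/N+O(N^{-2})$ and $\sigma_N^2:=\Lambda_N''(0)=\sigma^2+O(N^{-1})$.
\end{prop}

\paragraph{Proof}
\emph{Step 1: inverting $\mathcal D$ gains one derivative.} Choose complex linear coordinates $\eta=Sy$ in which $B$ is triangular, with diagonal $\mu=(\mu_j)$, and with off-diagonal entries whose moduli sum to at most $\epsilon$. For $u=\sum u_{k,\nu}e^{i\pi k\theta/T_*}\eta^\nu$, call $d=|k|+|\nu|$ the degree of a term, and set
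$$\|u\|=\sum|u_{k,\nu}|e^{s|k|}r^{|\nu|},\qquad\|u\|_j=\sum d^{\,j}|u_{k,\nu}|e^{s|k|}r^{|\nu|}\quad(j=1,2).$$
The first is a Banach algebra norm, and $\langle u\rangle=u_{0,0}$. For small $s,r>0$, all the coefficients of our operators have finite norm, by (A3).

The operator $\mathcal D_0=\partial_\theta+\sum\mu_j\eta_j\partial_{\eta_j}$ is diagonal, with eigenvalues $i\pi k/T_*+\nu\cdot\mu$. Since $\mathrm{Re}\,\mu_j<0$, their moduli are at least $\kappa_0d$, where $\kappa_0>0$ depends only on $\mu$ and $T_*$. By (\ref{normal}), $(\mathcal D-\mathcal D_0)u$ vanishes at $y=0$, so its mean is zero. Its norm is at most $(\epsilon+C_\epsilon r)\|u\|_1$. Choose $\epsilon$, and then $r$, so that this factor is at most $\kappa_0/2$. A Neumann series gives an inverse of $\mathcal D$ on functions of mean zero, with
\begin{equation}\label{inv}
\langle\mathcal D^{-1}g\rangle=0,\qquad\|\mathcal D^{-1}g\|_1\leq C\|g\|.
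\end{equation}
This inverse preserves real functions. Indeed, if $g$ is real, the imaginary part of $\mathcal D^{-1}g$ is a first integral near the attracting cycle. It is therefore constant, and its mean is zero. From now on $s$ and $r$ are fixed.

\emph{Step 2: the noise is a small perturbation in low degree.} In our coordinates a jump is a map $z\mapsto z+N^{-1}h_\ell(z,1/N)$, with $h_\ell$ analytic in both variables and periodic in $\theta$. Expand a monomial $u$ of degree $d$ by Taylor's formula at $z$. The terms of order $j$ have total norm at most $(Cd/N)^j\|u\|/j!$. Also $\|h_\ell(\cdot,1/N)-h_\ell(\cdot,0)\|\leq C/N$. Consequently, if $u$ has degree at most $K\leq N$,
\begin{equation}\label{low}
\|\nabla u\|+\|\nabla_\ell^Nu\|\leq C\|u\|_1,\qquad\|\mathcal R_Nu\|\leq\frac CN\|u\|_2\leq\frac{CK}N\|u\|_1.
\end{equation}
Moreover $\|\nabla\theta\|+\|\nabla_\ell^N\theta\|\leq C$ and $\|\mathcal R_N\theta\|\leq C/N$.

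\emph{Step 3: a fixed point.} Let $\Pi_K$ be the truncation to degrees at most $K=\lfloor\epsilon_1N\rfloor$. It preserves real functions. On the ball $\{\langle w\rangle=0,\ \|w\|_1\leq\lambda_0\}$, consider the map
$$w\mapsto-\mathcal D^{-1}\big(\mathcal E_N(\lambda\theta+\Pi_Kw)-\langle\mathcal E_N(\lambda\theta+\Pi_Kw)\rangle\big).$$
By (\ref{inv}), (\ref{low}) and the algebra property, its Lipschitz constant is at most $C(\epsilon_1+\lambda_0)$. The image of $0$ has norm at most $C(|\lambda|/N+|\lambda|^2)$. For small $\epsilon_1,\lambda_0$ and large $N$, it is therefore a contraction of the ball. Its fixed point satisfies
$$\|w_\lambda\|_1\leq C(|\lambda|/N+|\lambda|^2).$$
As a uniform limit of iterates, $w_\lambda$ is holomorphic in $\lambda$ and real for real $\lambda$.

Set $u_\lambda=\Pi_Kw_\lambda$ and $\Lambda_N(\lambda)=\lambda+\langle\mathcal E_N\Psi_\lambda\rangle$. Choose $r_1$ so that $|y|\leq r_1$ implies $\max|\eta_j|\leq r/2$. Then (a) holds, and the fixed point equation gives
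$$H_N\Psi_\lambda-\Lambda_N(\lambda)=-\mathcal D(w_\lambda-\Pi_Kw_\lambda).$$
For real $\theta$ and $|y|\leq r_1$, the gradient of a monomial of degree $d$ is at most $Cde^{-cd}$ times its norm. Only degrees $d>K$ occur on the right, which proves (b).

\emph{Step 4: the first two cumulants.} Write $u_\lambda=\lambda u'+\lambda^2u''/2+\cdots$, so that $\|u'\|_1\leq C/N$ and $\|u''\|_1\leq C$. With $\Xi=\theta+u'$,
\begin{equation}\label{omega}
\omega_N=1+\langle\mathcal R_N\Xi\rangle,\qquad
\sigma_N^2=\Big\langle\mathcal R_Nu''+\sum_\ell\beta_\ell(\nabla_\ell^N\Xi)^2+\nabla\Xi^\top A\nabla\Xi\Big\rangle.
\end{equation}
Near the cycle, the derivatives of $u$ of any fixed order are bounded by $C\|u\|$. Hence $|\mathcal R_Nu|\leq C\|u\|/N$ on the cycle. Since $\mathcal R_N\theta=\frac1{2N}G:\nabla^2\Theta+O(N^{-2})$, we obtain (c).\fin

\medskip
\noindent Fix $r_0\leq r_1/3$ as in Lemma \ref{tube}. For $Z_0=z\in U_0$, let $\Omega_1$ be the event that $Z_1\in U_0$, and that $Z_t\in U$ and $|\theta_t-\theta_0-t|<1$ for all $t\leq1$. Define the sub-Markov kernel
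$$\mathcal P(z,dz')=\PP_z[\Omega_1,\ Z_1\in dz'].$$
In one unit of time, the flow maps $U_0$ into $\{|y|\leq e^{-\kappa}r_0\}$. So Lemma \ref{tube}, with a fixed small $\delta$, gives $\PP_z[\Omega_1^c]\leq Ce^{-cN}$.

\noindent Take $\Psi=\Psi_\lambda$ in (\ref{mart}). Stop at time $1$, or earlier if $Z$ leaves $U$ or $|\theta_t-\theta_0-t|\geq1$. The stopped martingale has mean $1$ and is bounded by $Ce^{CN|\lambda|}$. If $\lambda_2$ is small and $|\lambda|\leq\lambda_2$, both $\Omega_1^c$ and the error in (b) contribute $O(e^{-cN})$ to this mean. Thus, uniformly in $z\in U_0$ and $|\lambda|\leq\lambda_2$,
\begin{equation}\label{eigen}
\int\mathcal P(z,dz')\,e^{N\Psi_\lambda(z')}=e^{N\Psi_\lambda(z)+N\Lambda_N(\lambda)}\big(1+O(e^{-cN})\big).
\end{equation}

\subsection{Densities with prescribed cumulants}

The function $e^{N\Lambda_N}$ need not be the Laplace transform of a probability measure. We show that it is close to one, by the saddle point method \cite{Dan}.

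\noindent For $z\in U_0$ put $g_z(\lambda)=u_\lambda(z)+M_0\lambda^2$, with $M_0$ so large that $g_z''(0)\geq1$. Let $\mathcal G$ be the class of functions $g$ that are holomorphic on $|\lambda|<\lambda_0$, real on the real axis, and satisfy
$$g(0)=0,\qquad|g|\leq M,\qquad v:=g''(0)\geq1/M.$$
We fix $M$ so that $\mathcal G$ contains $\Lambda_N$ and all the $g_z$, for large $N$. We fix $\lambda_1\leq\min(\lambda_2,\lambda_0/4)$ so that $|g''-v|\leq v/2$ on $|\lambda|\leq2\lambda_1$, for all $g\in\mathcal G$. Write $\hat p(t)=\int e^{ity}p(y)dy$ and
$$\phi_{g,m}(t)=e^{mg(it)}\mathbf 1_{|t|\leq\lambda_1}.$$
Note that $|\phi_{g,m}|\leq1$.

\begin{lem}\label{dens}
For $g\in\mathcal G$ and large $m$, there is a probability density $p_{g,m}$ with the following properties, uniformly in $g$.

\noindent(a) $\|\hat p_{g,m}-\phi_{g,m}\|_{L^2}\leq Ce^{-cm}$.

\noindent(b) $p_{g,m}(mg'(0)+y)$ vanishes for $|y|>mv\lambda_1/8$, and otherwise equals
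$$(2\pi mv)^{-1/2}\exp\big(-mI(y/m)+O(m^{-1/2}+|y|/m)\big).$$
Here $I$ depends only on $g$, with $I(0)=I'(0)=0$, $I''\geq2/(3v)$ and $I''(a)=1/v+O(|a|)$.
\end{lem}

\paragraph{Proof}
After a translation, $g'(0)=0$. Define the real function
$$q(y)=\frac1{2\pi i}\int_{-i\lambda_1}^{i\lambda_1}e^{mg(\lambda)-\lambda y}d\lambda,$$
so that $\hat q=\phi_{g,m}$. For real $|h|\leq\lambda_1/4$ and $|t|\leq\lambda_1$, Taylor's formula gives
$$0\leq g(h)\leq\tfrac34vh^2,\qquad\mathrm{Re}\,g(h+it)\leq g(h)-\tfrac14vt^2.$$
Move the contour to $\mathrm{Re}\,\lambda=h$, where $h$ has the sign of $y$. The two horizontal sides contribute at most $Ce^{-mv\lambda_1^2/5}/(1+|y|)$.

Suppose $|y|\leq mv\lambda_1/8$. Choose $h$ with $g'(h)=y/m$, and set $I(y/m)=hy/m-g(h)$. Then $I''=1/g''(h)$ and $I\leq v\lambda_1^2/32$. The exponent $m[g(h+it)-g(h)-itg'(h)]$ equals $-mg''(h)t^2/2+O(m|t|^3)$, and its real part is at most $-mvt^2/4$. So the vertical side contributes
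$$(2\pi mg''(h))^{-1/2}e^{-mI(y/m)}\big(1+O(m^{-1/2})\big).$$
The horizontal sides are exponentially smaller. In particular $q(y)>0$.

Suppose $|y|>mv\lambda_1/8$. Choose $|h|=\lambda_1/8$. Then $mg(h)\leq\frac34hy$, and the vertical side contributes at most $Ce^{-\lambda_1|y|/32}$.

Let $q_0$ be the restriction of $q$ to $|y|\leq mv\lambda_1/8$. We have shown that $\|q-q_0\|_{L^2}\leq Ce^{-cm}$. By Plancherel's theorem, $\|\hat q_0-\phi_{g,m}\|_{L^2}\leq Ce^{-cm}$. Both functions are $Cm$-Lipschitz on $[-\lambda_1,\lambda_1]$, so $\int q_0=\hat q_0(0)=1+O(e^{-cm})$, with a smaller $c$. Take $p_{g,m}=q_0/\int q_0$.\fin

\subsection{Coupling the phase with a random walk}

Let $p=p_{\Lambda_N,N}$ and $L=2^{\lfloor c_0N\rfloor}$. The constant $c_0>0$ is chosen so small that each of the finitely many terms $Le^{-cN}$ below is exponentially small. For $T>L$, the bound (\ref{mainbound}) is trivial after adjusting $C$ and $c$. We therefore assume $T\leq L$.

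\begin{prop}\label{walk}
Let $Z_0=z_0\in U_0$. One can couple $Z$ with a random walk $(S_j)_{j\leq L}$, with $S_0=0$ and step density $p$, so that for all $T$ and $\delta$ the event
$$\max_{j\leq T}|N(\theta_j-\theta_0)-S_j|>N\delta$$
is negligible, uniformly in $z_0$.
\end{prop}

\paragraph{Proof}
For $z=(\theta,y)\in U_0$, define the density $k(z,s)=p_{g_z,N}(s-N\theta)$. Since $Ng_z'(0)=O(1)$, Lemma \ref{dens}(b) gives
\begin{equation}\label{ktail}
\int_{|s-N\theta|>N\delta/2}k(z,s)\,ds\leq Ce^{-cN\delta^2}.
\end{equation}
We compare the two functions
$$k_1(z,s)=\int\mathcal P(z,dz')k(z',s),\qquad k_2(z,s)=\int k(z,s')p(s-s')\,ds'.$$
By Lemma \ref{dens}(a), the transform $\hat k(z,\cdot)$ is within $Ce^{-cN}$, in $L^2$, of
$$e^{N\Psi_{it}(z)-NM_0t^2}\mathbf 1_{|t|\leq\lambda_1}.$$
Both $\hat k_1(z,\cdot)$ and $\hat k_2(z,\cdot)$ are then within $Ce^{-cN}$ of this function multiplied by $e^{N\Lambda_N(it)}$. For $k_1$ this follows from (\ref{eigen}), and for $k_2$ from Lemma \ref{dens}(a) applied to $p$; all factors have modulus at most $1$. Both $k_1$ and $k_2$ are supported within $CN$ of $N\theta$. The Plancherel and Cauchy--Schwarz inequalities give $\|k_1-k_2\|_{L^1}\leq Ce^{-cN}$, and so
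\begin{equation}\label{inter}
\int\min(k_1,k_2)(z,s)\,ds\geq1-Ce^{-cN}.
\end{equation}

Let $k_*=\max(k_1,k_2)$. With the convention $0/0=0$, consider the measures
$$\pi_j=k(z_0,s_0)\,ds_0\prod_{i=1}^j\Big[p(s_i-s_{i-1})\,ds_i\ \mathcal P(z_{i-1},dz_i)\,\frac{k(z_i,s_i)}{k_*(z_{i-1},s_i)}\Big].$$
They have three properties.
\begin{itemize}
\item Integrating the $i$-th bracket over $z_i$ gives at most $p(s_i-s_{i-1})ds_i$, because $k_1\leq k_*$. So each bracket is a sub-Markov kernel. Integrating over $z_L,z_{L-1},\dots$ in turn, we see that the $s$-marginal of $\pi_L$ is dominated by the law of a random walk with initial density $k(z_0,\cdot)$ and step density $p$.
\item Integrate over $s_0,\dots,s_{j-1}$ in turn, and use $k_2\leq k_*$. The marginal of $\pi_j$ in $(z_1,\dots,z_j,s_j)$ is dominated by $\prod_{i\leq j}\mathcal P(z_{i-1},dz_i)\,k(z_j,s_j)ds_j$. In particular, the $z$-marginal of $\pi_L$ is dominated by the law of $(Z_j)_{j\leq L}$.
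\item By this last domination, the mass lost between $\pi_j$ and $\pi_{j+1}$ is at most $\sup_z\big(1-\int k_1k_2/k_*\,ds\big)$. Since $k_1k_2/k_*=\min(k_1,k_2)$, inequality (\ref{inter}) shows that $\pi_L$ has mass at least $1-CLe^{-cN}$.
\end{itemize}
Add to $\pi_L$ the normalized product of the missing parts of its two marginals. The result is a coupling of $(Z_j)$ with the random walk $(s_j)$. By the second property and (\ref{ktail}),
$$\PP\Big[\max_{j\leq T}|s_j-N\theta_j|>N\delta/2\Big]\leq CLe^{-cN}+CTe^{-cN\delta^2}.$$
Take $S_j=s_j-s_0$, and draw the path of $Z$ from its conditional law given its values at integer times.\fin

\subsection{Coupling the random walk with a Brownian motion}

The steps of $S$ have size $\sqrt N$. The theorem of \cite{KMT} would give an error of order $\sqrt N\log T$, which is too large for us. We repeat its dyadic construction, using the fact that the steps are nearly Gaussian. Let $\varphi$ and $\overline\Phi$ be the standard normal density and tail. The following quantile estimate is of the classical type.

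\begin{lem}\label{quant}
Given $C_1,c_1>0$, there are $\epsilon,C>0$ with the following property. Let a probability density be proportional to $\varphi e^{\mathcal L}$, where $\varphi(t)e^{\mathcal L(t)}\leq C_1e^{-t^2/3}$ on $\R$ and
$$|\mathcal L(t)|\leq C_1m^{-1/2}(J+|t|)(1+t^2)\qquad\text{for }|t|\leq c_1\sqrt m.$$
Let $\mathcal Q$ be the nondecreasing map which sends the standard normal law to this law. If $1\leq J\leq\epsilon\sqrt m$ and $|\xi|\leq\epsilon\sqrt m$, then
$$|\mathcal Q(\xi)-\xi|\leq Cm^{-1/2}(J+|\xi|)(1+|\xi|)\leq\tfrac12(1+|\xi|).$$
\end{lem}

\paragraph{Proof}
We may decrease $c_1$, and we take $\epsilon$ much smaller than $c_1$. Let $-1\leq t\leq2\epsilon\sqrt m$ and $e(t)=m^{-1/2}(J+|t|)(1+t^2)$. For $w\geq0$ with $t+w\leq c_1\sqrt m$,
$$|\mathcal L(t+w)|\leq Ce(t)+e_1(w),\qquad e_1(w):=Cm^{-1/2}(J+|t|+w)w^2\leq w^2/4.$$
The law on $w\geq0$ with density proportional to $\varphi(t+w)$ decreases stochastically with $t$. Under this law, the mean of $e_1(w)e^{w^2/4}$ is therefore $O(m^{-1/2}(J+|t|))$, which is $O(\epsilon)$. This quantity bounds the mean of $|e^{\pm e_1}-1|$ over the above range of $w$. The range $t+w>c_1\sqrt m$ contributes $O(e^{-c_1^2m/3})$ to the integrals of $\varphi$ and $\varphi e^{\mathcal L}$. For small $\epsilon$, that is less than $m^{-1/2}\overline\Phi(t)e^{-Ce(t)}$. Hence
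$$\int_t^\infty\varphi e^{\mathcal L}=\overline\Phi(t)\,e^{O(e(t))}.$$
The same holds for left tails. Taking $t=0$ shows that normalizing the density does not change this estimate.

By symmetry, suppose $\xi\geq0$, and let $t_\pm=\xi\pm C'm^{-1/2}(J+\xi)(1+\xi)$. Given $C'$, for small $\epsilon$ we have $|t_\pm-\xi|\leq(1+\xi)/2$. On $[t_-,t_+]$ we then have $e(t)\leq Ce(\xi)$ and $-(\log\overline\Phi)'\geq c(1+\xi)$, with $C,c$ independent of $C'$. If $C'$ is large, the tail of our law is thus less than $\overline\Phi(\xi)$ at $t_+$ and greater at $t_-$. So $t_-\leq\mathcal Q(\xi)\leq t_+$.\fin

\begin{prop}\label{kmt}
One can couple $(S_j)_{j\leq L}$ with a Brownian motion $W'$ so that, for all $T$ and $\delta$, the event
$$\max_{j\leq T}|S_j-N\omega_Nj-\sqrt N\sigma_NW'_j|>N\delta$$
is negligible.
\end{prop}

\paragraph{Proof}
Let $v=\sigma_N^2$ and $p_m=p_{\Lambda_N,m}(m\omega_N+\cdot)$. We have $\phi_{g,2m}=\phi_{g,m}^2$, and the supports have length $O(m)$. So Lemma \ref{dens}(a) gives
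\begin{equation}\label{semi}
\|p_{2m}-p_m*p_m\|_{L^1}\leq Ce^{-cm}.
\end{equation}

\emph{Construction.} Divide $(0,L]$ into the blocks $(0,1],(1,2],(2,4],\dots,(L/2,L]$. Give a block of length $m/N$ an increment with density $p_m$. Then halve the intervals repeatedly, down to length $1$. If an interval of length $2m/N$ has increment $y$, its halves receive $y/2\pm t\sqrt{mv/2}$, where $t$ has density proportional to
\begin{equation}\label{split}
p_m\big(y/2+t\sqrt{mv/2}\big)\,p_m\big(y/2-t\sqrt{mv/2}\big).
\end{equation}
Each draw is made by applying the quantile map to a new independent standard normal variable $\xi$.

Splitting by (\ref{split}) turns the law $p_m*p_m$ into $p_m\otimes p_m$. By (\ref{semi}) and induction, the law of the $L$ unit increments is within $CLe^{-cN}$ of $p_N^{\otimes L}$ in total variation. Outside an event of that probability, we may identify their partial sums with $S_j-N\omega_Nj$. The same linear formulas, with every standardized draw replaced by its $\xi$, produce independent centered normal increments of variance $Nv$. They define $\sqrt N\sigma_NW'$ at integer times, and we complete $W'$ with Brownian bridges.

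\emph{Error of one draw.} For an interval of length $m/N$ and increment $y$, put $\eta=y/\sqrt{mv}$. By Lemma \ref{dens}(b), Lemma \ref{quant} applies with $J=1$ to the draw of $\eta$ for a block. For a split, let $\eta$ refer to the parent, and write $a=y/(2m)$ and $h=t\sqrt{v/(2m)}$. Then
$$m\big[I(a+h)+I(a-h)-2I(a)\big]=\frac{t^2}2\Big(1+O\Big(\frac{|\eta|+|t|}{\sqrt m}\Big)\Big),$$
and the left side is at least $t^2/3$ on the support of (\ref{split}). So Lemma \ref{quant} applies with $J=1+|\eta|$, provided that $J$ and $|\xi|$ are at most $\epsilon\sqrt N$. In that case the two halves have $\eta_\pm=(\eta\pm t)/\sqrt2$, and
\begin{equation}\label{rec}
\sqrt m\,|t-\xi|\leq C(1+\xi^2+\eta^2),\qquad|\eta_\pm|\leq\frac{|\eta|+2+2|\xi|}{\sqrt2}.
\end{equation}
Outside an event of probability $CLe^{-cN}$, all the $|\xi|$ are at most $\epsilon'\sqrt N$, for a small fixed $\epsilon'$. By induction, the second inequality in (\ref{rec}) then keeps $J\leq\epsilon\sqrt N$ at every split. It also gives $\sum\eta^2\leq C\sum(1+\xi^2)$ along any branch issued from a block.

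\emph{Total error.} At the midpoint of an interval, the difference between the two partial sums is the average of the differences at the endpoints, plus $(t-\xi)\sqrt{mv/2}$. So the difference at an integer $j\leq T$ is at most $C\sum(1+\xi^2)$. The sum runs over the draws for the blocks up to the one containing $j$, and over the splits on the branch leading to $j$. This is a deterministic set of at most $C(1+\log T)$ independent variables.

Since $\EE e^{\xi^2/4}<\infty$, Markov's inequality and a union bound show that the event in the statement has probability at most
$$\min\big(1,\,CT^{C}e^{-cN\delta}\big)+CLe^{-cN}.$$
We conclude with the inequality $\min(1,u)\leq u^{1/C}$, valid for $C\geq1$.\fin

\subsection{Proof of Theorem \ref{main}}

Fix $t_*$ so large that $x(t)=\chi(t,\bar y_t)$ for $t\geq t_*$, with $|\bar y_{t_*}|\leq r_0/2$. If $X_N(t_*)$ is in a fixed small neighborhood of $x(t_*)$, lift it to the point of $U_0$ close to $(t_*,\bar y_{t_*})$. Conditionally on the past, apply Propositions \ref{walk} and \ref{kmt} from time $t_*$, and glue the two couplings along the walk. Otherwise, take $W'$ independent of $X_N$. Extend $W'$ independently beyond time $L$. Choose $W$ independently on $[0,t_*]$, and set $W_{t_*+t}=W_{t_*}+W'_t$.

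All the following bounds hold outside a negligible event. Since $\omega_N-1=O(1/N)$, the process $\psi_N(t)-t$ oscillates by at most $\delta$ on each unit interval of $[0,T+t_*]$. With (\ref{fixed}) and the regularity of $\Theta$, this bounds both errors by $C\delta$ on $[0,t_*]$.

The two propositions give $|\theta_N-\psi_N|\leq C\delta$ at the times $t_*+j$, $j\leq T$. Lemma \ref{tube} extends this to the intermediate times. For $t\geq t_*$, write $X_N(t)=\chi(\theta_N(t),y_t)$. The function $\chi(\theta,y)-\gamma(\theta)$ is Lipschitz in $y$, and its derivative in $\theta$ is $O(|y|)$. Therefore, by Lemma \ref{tube},
\begin{align*}
\big|X_N(t)-\gamma(\theta_N(t))-x(t)+\gamma(t)\big|&\leq C|y_t-\bar y_t|+C|\bar y_t|\,|\theta_N(t)-t|\\
&\leq C\delta+C\delta(1+t)e^{-\kappa t}\leq C\delta.
\end{align*}
Replacing $\gamma(\theta_N)$ by $\gamma(\psi_N)$ adds at most $C\delta$.\fin

\section{Proof of the convergence speed and of the limit theorems}

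\subsection{Convergence speed}

Let $\phi_t=\psi_N(t)-t$ and $\phi^*_T=\sup_{t\leq T}|\phi_t|$.

\begin{lem}\label{maxerr}
For $T\geq\max(1,T_*)$ and $0<\delta\leq1$,
$$\PP\big[\,|E_N(T)^{1/2}-\rho(\phi_T^*)|>\delta\,\big]\leq CTe^{-cN\delta^2}.$$
\end{lem}

\paragraph{Proof}
By Theorem \ref{main}, we may replace $E_N(T)^{1/2}$ by $\sup_{t\leq T}|\gamma(t+\phi_t)-\gamma(t)|$. This is at most $\rho(\phi_T^*)$.

Conversely, write $\rho(\phi_T^*)=|\gamma(s+a)-\gamma(s)|$ with $0\leq a\leq\phi_T^*$. Choose $t'\leq T$ with $|\phi_{t'}|=a$. There is $t\in[0,T]$, within $T_*$ of $t'$, which is congruent modulo $T_*$ to $s$ if $\phi_{t'}=a$, and to $s+a$ if $\phi_{t'}=-a$. Then
$$|\gamma(t+\phi_t)-\gamma(t)|\geq\rho(\phi_T^*)-C|\phi_t-\phi_{t'}|.$$
Outside a negligible event, $\phi$ oscillates by at most $\delta$ on every interval of length $T_*$ in $[0,T]$.\fin

\paragraph{Proof of Theorem \ref{speed}}
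Part (i) is proved in Appendix A. For (ii), put
$$\mu=\frac{a_\Delta b}{\sigma^2R},\qquad h(z)=\PP\Big[\sup_{u\leq1}|\mu u+W_u|>z\Big].$$
By scaling, $h(R)=Q(a_\Delta,T/N)$. Apply Lemma \ref{maxerr} with $\delta=C_2\sqrt{(R^2+\log T)/N}$. For large $C_2$, the exceptional probability is at most $Ce^{-R^2}/T$. Moreover $\delta/a_\Delta\leq C\sqrt{(1+\log T)/T}$, which is small for $T\geq T_0$.

Since $R\geq1$, we have $T\leq CN$. Hence, for $t\leq T$,
$$\phi_t=\frac{\sigma_N}\sigma\Big(\frac{bt}N+\frac{\sigma W_t}{\sqrt N}\Big)+O(1/N).$$
As $\rho$ is bi-Lipschitz on $[0,2a_0]$, we obtain
\begin{equation}\label{sand}
h(R+\epsilon)-\frac{Ce^{-R^2}}T\leq P_N(T,\Delta)\leq h(R-\epsilon)+\frac{Ce^{-R^2}}T,
\end{equation}
where $\epsilon=C\sqrt{(R^2+\log T)/T}$. For large $T_0$ we have $\epsilon\leq R/2$.

The reflection principle gives
\begin{equation}\label{refl}
\PP\Big[\sup_{u\leq1}(\mu u+W_u)>z\Big]=\overline\Phi(z-\mu)+e^{2\mu z}\,\overline\Phi(z+\mu).
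\end{equation}
For $z\in[R/2,2R]$, both $\mu$ and $\mu z$ are bounded. So each of the two one-sided maxima has density at most $C\varphi(z)$ there, and $|h'(z)|\leq C\varphi(z)$. Also $h(z)\geq\overline\Phi(z)\geq c\varphi(z)/z$. Thus $\log h$ is $CR$-Lipschitz on $[R/2,2R]$, and the additive terms in (\ref{sand}) are $O(h(R\pm\epsilon)/T)$ once $T_0$ is so large that $\epsilon\leq R/4$. This proves (\ref{ratio}).

If $N^{2/3}\ll T\ll N$, then $R\to\infty$ and the right side of (\ref{ratio}) tends to $0$. By (\ref{refl}), the two one-sided probabilities are equivalent to $2e^{\pm\mu R}\overline\Phi(R)$. By the strong Markov property, the probability of reaching both barriers is of smaller order. So $h(R)\sim4\cosh(\mu R)\overline\Phi(R)$, which is (\ref{equiv}).\fin

\subsection{Functional central limit theorem}

\paragraph{Proof of Theorem \ref{clt}}
For (i), fix $\epsilon>0$ and use (\ref{mainbound}) with $\Delta=\min(1,\epsilon^2T_N/N)$. The process in the statement is uniformly within $\epsilon$ of $\sigma_NW_{sT_N}/\sqrt{T_N}$, except with probability at most $CT_Ne^{-c\epsilon^2T_N}+Ce^{-cN/2}$. This tends to $0$.

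For (ii), use Lemma \ref{maxerr} with $T=sN$ and $\delta=N^{-1/4}$. The process $(\phi_{uN})_{u\leq s}$ converges in law to $(bu+\sigma W_u)_{u\leq s}$, whose maximal modulus has no atom. Hence $P_N(sN,\Delta)\to Q(a_\Delta,s)$ for every $s>0$, and the limit is continuous in $s$.\fin

\subsection{Langevin approximation}

\paragraph{Proof of Theorem \ref{lang}}
Theorem \ref{main} applies to both processes, with the same $b$ and $\sigma$. We mark the objects attached to $\tilde X_N$ with a tilde.

(i) Let $\mu_N=\sqrt N(\omega_N-\tilde\omega_N)/\tilde\sigma_N=O(N^{-3/2})$. By the Cameron--Martin formula, the laws of $W_t$ and $W_t+\mu_Nt$ on $[0,T_N]$ are within $|\mu_N|\sqrt{T_N}\to0$ in total variation. We can therefore arrange that $\tilde W_t=W_t+\mu_Nt$ on $[0,T_N]$, with probability tending to $1$. On that event,
$$\tilde\psi_N(t)-\psi_N(t)=(\tilde\sigma_N-\sigma_N)W_t/\sqrt N.$$
The supremum of this difference is of order $\sqrt{T_N/N^3}$ in probability. Gluing with the two couplings of Theorem \ref{main} proves (i).

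(ii) We first show that
\begin{equation}\label{freq}
\omega_N-\tilde\omega_N=b_3N^{-2}+O(N^{-3}).
\end{equation}
Carry out the proof of Proposition \ref{corr} for both processes, with the same $s$, $r$ and $K$. Differentiating the fixed point equation at $\lambda=0$ gives
$$u'=-\Pi_K\mathcal D^{-1}\big(\mathcal R_N\Xi-\langle\mathcal R_N\Xi\rangle\big),\qquad\Xi=\theta+u'.$$
Now use the norms with parameters $(s/2,r/2)$. The estimates (\ref{inv}) and (\ref{low}) remain valid, and $\|u'\|_2+\|\tilde u'\|_2\leq C/N$. So $\mathcal R_Nu'$ and $\tilde{\mathcal R}_N\tilde u'$ have norm $O(N^{-2})$. By Taylor's formula,
$$(\mathcal R_N-\tilde{\mathcal R}_N)\theta=\frac1{6N^2}\sum_\ell\beta_\ell\nabla_\ell^3\Theta+O(N^{-3})$$
in norm. It follows that $\|u'-\tilde u'\|_1=O(N^{-2})$. By (\ref{omega}),
$$\omega_N-\tilde\omega_N=\langle(\mathcal R_N-\tilde{\mathcal R}_N)\theta\rangle+\langle(\mathcal R_N-\tilde{\mathcal R}_N)u'\rangle+\langle\tilde{\mathcal R}_N(u'-\tilde u')\rangle.$$
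The last two terms are $O(N^{-2}\|u'\|)$ and $O(N^{-1}\|u'-\tilde u'\|)$. This proves (\ref{freq}).

We may assume $T_N\leq N^4$. Apply Theorem \ref{clt}(i) to each process separately. Under any coupling,
$$\theta_N(T_N)-\tilde\theta_N(T_N)=(\omega_N-\tilde\omega_N)T_N+O_{\PP}\big(\sqrt{T_N/N}\big).$$
By (\ref{freq}), its modulus tends to infinity in probability when $T_N\gg N^3$.

On the other hand, by (\ref{fixed}) and Lemma \ref{tube}, both processes stay in a fixed compact subset of the basin with probability tending to $1$. If they also stay within a small $\delta_1$ of each other, their phases differ by at most $T_*/4$ modulo $T_*$. The difference $\theta_N-\tilde\theta_N$ starts at $0$ and has jumps $O(1/N)$, so it then stays in $[-T_*/4,T_*/4]$. The probability of this event therefore tends to $0$.\fin

\appendix

\section{The exact exponent for $C^1$ coefficients}

We prove Theorem \ref{speed}(i). Here $A=0$, the phase $\Theta$ is $C^1$, and $\Gamma=\nabla\Theta^\top G\nabla\Theta$ is continuous.

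\paragraph{Regular paths}
Call a path $X$ \emph{$\epsilon$-regular} if $|X(0)-x(0)|\leq\epsilon$ and if, on each $[j,j+1]\cap[0,T]$, it stays within $\epsilon$ of the solution of $(D)$ equal to $X(j)$ at time $j$.

Any small tube around the cycle is mapped by the flow, in some integer time, into the tube of half its radius. Apply Gronwall's lemma on successive intervals of that length. For small $\epsilon$, a regular path follows $x$ as closely as we wish up to a large fixed time, and afterwards stays as close as we wish to the cycle. It is then close to $\gamma(\theta(t))$, where $\theta$ is its unwrapped phase. Moreover $\theta(t)-t$ varies by $O(\epsilon)$ during a period.

Given $\eta>0$, we can therefore fix $\epsilon$ so that regular paths stay in a compact subset of the basin and satisfy, for all large $T$,
\begin{equation}\label{reg}
\Big|\int_0^T\Gamma(X)\,dt-\sigma^2T\Big|\leq\eta\sigma^2T,\qquad
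\Big|\sup_{t\leq T}|X-x|-\rho\big(\sup_{t\leq T}|\theta(t)-t|\big)\Big|\leq\eta.
\end{equation}
The first inequality is obtained period by period. The second follows from the argument of Lemma \ref{maxerr}. By (\ref{bern}), $X_N$ is regular except with probability $CTe^{-c\epsilon^2N}$, where $c$ does not depend on $T$.

For real $\lambda$, let $\mathcal M$ be the martingale (\ref{mart}) with $\Psi=\lambda\theta$, stopped when regularity fails. Before that time,
$$H_N(\lambda\theta)=\lambda+\tfrac12\lambda^2\Gamma+O(|\lambda|^3)+o(1)\qquad\text{as }N\to\infty.$$

\paragraph{Upper bound}
Let $a>0$ and $\lambda=\pm a/(\sigma^2T)$. Doob's inequality and (\ref{reg}) give
$$\limsup_{N\to\infty}\frac1N\log\PP\Big[X_N\text{ regular},\ \sup_{t\leq T}|\theta_N(t)-t|\geq a\Big]\leq-\frac{(1-\eta)a^2}{2\sigma^2T}+O(T^{-2}).$$
Take $a=a_\Delta-C\eta$ and use the second inequality of (\ref{reg}). For large $T$, the irregular paths do not affect the exponent. Let $T\to\infty$, and then $\eta\to0$.

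\paragraph{Lower bound}
Let $\lambda=a/(\sigma^2T)$, and consider the probability measure $\mathcal M_T\cdot\PP$. Up to the stopping time, it multiplies the jump rates by $e^{\lambda\nabla_\ell^N\theta}=1+O(1/T)$. For large $T$, the drift thus changes by much less than $\epsilon$. So, under the new measure, $X_N$ is regular with probability tending to $1$, and
$$\theta_N(T)-T=\lambda\int_0^T\Gamma(X_N)\,dt+O(1/T)+o(1)$$
in probability. By (\ref{reg}), with probability tending to $1$ under the new measure,
$$|\theta_N(T)-T-a|\leq2\eta a,\qquad\mathcal M_T\leq\exp\frac{(1+6\eta)Na^2}{2\sigma^2T}.$$
If $a=a_\Delta+C\eta$, this event and regularity imply $E_N(T)>\Delta$. Hence
$$\liminf_{N\to\infty}\frac1N\log P_N(T,\Delta)\geq-\frac{(1+6\eta)a^2}{2\sigma^2T}.$$
Let $T\to\infty$, and then $\eta\to0$.\fin

\end{document}
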